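# Photon-number quantum nondemolition detectors built from linear optics and a near-minimal number of auxiliary photons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear optics can herald a single photon without disturbing its polarization. Here we construct devices that do the same for any number of photons, with unit fidelity. Identifying $n$ photons in $d$ modes requires $n+d-1$ auxiliary photons, even with feed-forward, and a fixed interferometer attains this number. We then give near-deterministic counters for up to $\nu$ photons in an arbitrary polarization state. When the signal is detected in one pass, failure probability $\epsilon$ costs $\nu/\epsilon+O(\nu)$ auxiliary photons, which is optimal for such devices. With two passes, $2\nu+O(\nu^{2/3}\epsilon^{-4/3})$ photons suffice. For large $\nu$ this is within a factor of two of what any linear-optical device needs in order to work at all.

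---

A quantum nondemolition (QND) measurement reveals an observable and leaves the system in the corresponding eigenspace [1]. For the total photon number of several modes these eigenspaces are degenerate, so an ideal device must preserve an unknown state within each of them. A beam of $n$ photons, for example, has an $(n+1)$-dimensional space of polarization states. Absorbing the light and emitting $n$ new photons erases this information.

Kok, Lee, and Dowling showed that the case $n=1$ needs no Kerr medium [2]. Their polarization-preserving interferometer uses four auxiliary photons, rejects zero- and two-photon inputs, and has efficiency $(4/27)^2\approx2\%$. They ended by asking whether $n$-photon states can be identified in a similar way.

The single-photon case has since been improved. Bula *et al.* reach efficiency $1/2$ with one entangled pair [3]. Pitkänen *et al.* adapted the teleporter of Knill, Laflamme, and Milburn (KLM) [4] to approach unit efficiency [5]. They read the input photon number from the total count, given a fixed number of auxiliary photons at the detectors, and we use this idea as well.

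For several photons, the closest work we know of concerns teleportation and does not measure the photon number. Andersen and Ralph spread the input over many qubit teleporters [6]. This is approximate, and it takes of order $n^2$ teleporters before two photons rarely share one. Exact teleporters also exist [7,8], but they are not near-deterministic.

We allow passive interferometers, vacuum modes, ideal photon counters, feed-forward, and an auxiliary state with at most $N$ photons. As in Refs. [4,5], this state may be entangled and is prepared off-line, which can be done by heralding [9]. We do not count the cost of preparing it. Let $P_n$ project onto the space $\mathcal H_n$ of $n$ photons in the $d$ input modes, with $d=2$ for polarization. A device *identifies $n$ photons with efficiency $p_n$* if the accepted events with reading $n$ act on every input as

$$\rho\;\longrightarrow\;p_n\,P_n\rho P_n .\tag{1}$$

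A *counter with cutoff $\nu$* does this for all $n\le\nu$ at once.

In section I we show that the smallest $N$ with $p_n>0$ is $n+d-1$. Section II explains how one auxiliary photon can hold a multiphoton state and return it to the field. In section III we use this to build the two near-deterministic counters, prove the one-pass bound, and discuss the number of modes and detector losses.

## I. The smallest $n$-photon QND device

Throughout this section $n\ge1$. For $z\in\mathbb C^d$ we write $|n;z\rangle=(z\cdot\hat a^\dagger)^n|0\rangle/\sqrt{n!}$. These states span $\mathcal H_n$, which has dimension $\binom{n+d-1}{n}$.

### A. Number of auxiliary photons

The bound follows from a rank count, in the spirit of Calsamiglia's analysis of linear-optical measurements [10]. Take any device with $p_n>0$. Decompose its auxiliary state into pure states, and imagine counting the photons in all discarded modes. The map (1) has a single Kraus operator, so each of these refined accepted events has a Kraus operator proportional to $P_n$. Choose a nonzero one and call it $K$.

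Along a fixed detection record all feed-forward settings are fixed. Hence $K$ consists of one interferometer followed by the detection of $M$ photons in modes $c_1,\dots,c_M$ (repetitions allowed) and of vacuum in the other counted modes. Since $n$ photons enter and $n$ leave, $M\le N$.

The interferometer maps $z\cdot\hat a^\dagger$ to $(Wz)\cdot\hat o^\dagger$ plus creation operators of the counted modes. Here $o$ denotes the output modes and $W$ is a matrix. Let $u_i(z)$ be the coefficient of $\hat c_i^\dagger$, a linear form in $z$. Moving $\hat c_i$ through the transformed operator $e^{z\cdot\hat a^\dagger}$ replaces it by $\hat c_i+u_i(z)$. Therefore

$$K e^{z\cdot\hat a^\dagger}|0\rangle=e^{(Wz)\cdot\hat o^\dagger}\sum_{S\subseteq\{1,\dots,M\}}u_S(z)\,|\phi_S\rangle,\qquad u_S\equiv\prod_{i\in S}u_i ,\tag{2}$$

where the output states $|\phi_S\rangle$ do not depend on $z$.

The left-hand side is homogeneous of degree $n$ in $z$. The exponential on the right equals one at $z=0$, so the lowest nonvanishing order of the sum is also the lowest order of the left-hand side. It follows that

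$$K|n;z\rangle=\sqrt{n!}\sum_{|S|=n}u_S(z)\,|\phi_S\rangle .\tag{3}$$

The rank of $K$ is thus at most $\binom Mn$. It must equal $\binom{n+d-1}{n}$, and so

$$N\ \ge\ n+d-1 .\tag{4}$$

For $n=1$ and $d=2$, this agrees with the two photons argued to be necessary in Ref. [3].

### B. The interferometer

To attain Eq. (4), set $M=n+d-1$ and $\zeta=e^{2\pi i/M}$. A Fourier multiport distributes the input over $M$ paths with amplitudes

$$u_k(z)=\frac1{\sqrt M}\sum_{\alpha=0}^{d-1}\zeta^{k\alpha}z_\alpha ,\qquad k=1,\dots,M .\tag{5}$$

Any $d$ of these forms are linearly independent, since they make up a Vandermonde matrix. For each set $S$ of $n$ paths, the other $d-1$ forms therefore vanish on a unit vector $z_S$, unique up to a phase, and no form in $S$ vanishes there.

Consequently $u_{S'}(z_S)\neq0$ exactly when $S'=S$. The $\binom Mn$ products $u_S$ are then independent, and they form a basis of the homogeneous polynomials of degree $n$. Expanding $|n;z\rangle$ in this basis gives the interpolation formula of Chung and Yao [11],

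$$|n;z\rangle=\sum_{|S|=n}\frac{u_S(z)}{u_S(z_S)}\,|n;z_S\rangle .\tag{6}$$

Path $k$ meets an auxiliary mode $b_k$ on a beam splitter. The designated output of this beam splitter receives a signal photon with amplitude $\sqrt\tau$ and an auxiliary photon with amplitude $\sqrt{1-\tau}$, where $0<\tau<1$. The auxiliary state is

$$|\Psi\rangle=C\sum_{|S|=n}\frac1{u_S(z_S)}\Big(\prod_{k\notin S}\hat b_k^\dagger\Big)|0\rangle\otimes|n;z_S\rangle_o ,\tag{7}$$

with $C$ a normalization constant. It contains $n+d-1$ photons. We accept when each designated output holds one photon and the other outputs are empty.

Exactly $d-1$ auxiliary photons reach the counters, so this pattern can only come from an $n$-photon input. In the term $S$ of Eq. (7), the signal must supply one photon to each path in $S$, which has amplitude $\sqrt{n!}\,u_S(z)$. Using Eq. (6), we find

$$K=C\sqrt{n!\,\tau^n(1-\tau)^{d-1}}\;P_n .\tag{8}$$

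The bound (4) is therefore attained, without feed-forward and without any restriction on the input.

For polarization, $|u_S(z_S)|=M/(2M)^{n/2}$, and hence $C^2=M/(2M)^n$. Choosing $\tau=n/(n+1)$ gives

$$p_n=\frac{n!\,n^n}{2^n(n+1)^{2n}} .\tag{9}$$

The case $n=1$ is Bell-pair teleportation with one accepted pattern. For $n=2$, three auxiliary photons identify an arbitrary two-photon polarization state with efficiency $2/81$. The efficiency falls exponentially with $n$, and we shall now remove this defect.

## II. Single-photon registers

A *register* is one auxiliary photon spread over many modes. Any measurement on its mode labels can be made with an interferometer and counters [12], including a joint measurement of two labels. Boschi *et al.* used this to perform a complete Bell measurement [13]. We combine it with the group-covariant teleportation of Braunstein *et al.* [14].

### A. Teleportation with passive corrections

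Let $Y$ be an optical system of dimension $D$ on which passive optics implements an irreducible unitary representation $\pi$ of a compact group. We need three examples:

- $\nu$ photons in three modes, under $U(3)$;
- the symmetric polarization states of photons in separate paths, under a common $U(2)$ rotation;
- one mode label of a single photon, under the full unitary group of that label.

A tensor product of such systems also qualifies, under the product group.

By Schur's lemma, the group average of $\pi(g)^\dagger Z\pi(g)$ is $(\mathrm{Tr}\,Z/D)\,\mathbb 1$. The linear maps being averaged lie in a real space of dimension $D^4$. Carathéodory's theorem then gives at most $D^4+1$ group elements, with probabilities $w_g$, such that

$$\sum_g w_g\,\pi(g)^\dagger Z\,\pi(g)=\frac{\mathrm{Tr}\,Z}{D}\,\mathbb 1\qquad\text{for all }Z.\tag{10}$$

Suppose the register has two mode labels, $X$ and $Q$, and that $Q$ shares the state $|\Phi\rangle=D^{-1/2}\sum_q|q\rangle_Q|q\rangle_Y$ with $Y$. Let $F:X\to Y$ be any linear map with $F^\dagger F\le\mathbb 1$. Define

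$$\langle g|=\sqrt{Dw_g}\sum_q\big(\langle q|\pi(g)F\big)_X\otimes\langle q|_Q .\tag{11}$$

Equation (10) gives $\sum_g|g\rangle\langle g|=F^\dagger F\otimes\mathbb 1\le\mathbb 1$. The $\langle g|$ are thus rows of a unitary matrix on a larger set of modes. So there is an interferometer for which a click in detector $g$ applies $\langle g|$ to the register. For any state $|\xi\rangle$ of $X$,

$$\langle g|\big(|\xi\rangle\otimes|\Phi\rangle\big)=\sqrt{w_g}\;\pi(g)F|\xi\rangle .\tag{12}$$

We undo $\pi(g)$ with passive optics. Since the $w_g$ sum to one, the net operation is exactly $F$. By linearity this remains true when $X$ is entangled with other systems. If $F$ is an isometry, the procedure never fails.

### B. Restoring the input state

From here on $d=2$, unless stated otherwise. The *carrier* is a system of $\nu$ photons in the two output modes and one spare mode. Its dimension is $D=\binom{\nu+2}{2}$, and it is maximally entangled with the label $Q$ of a register.

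Suppose that a detection record $\omega$ fixes the input photon number $n\le\nu$. Suppose also that it maps the input $|\psi\rangle$ to a state $A_\omega|\psi\rangle$ of the label $X$, with only the register and carrier remaining. Let $\lambda_\omega$ be the smallest eigenvalue of $E_\omega=A_\omega^\dagger A_\omega$ on $\mathcal H_n$.

If $\lambda_\omega>0$, the map $\sqrt{\lambda_\omega}A_\omega^{-1}$, extended by zero off the range of $A_\omega$, is a contraction. This is the usual probabilistic reversal of a measurement [15]. We take $F$ to be this map, followed by the placement of $\nu-n$ photons in the spare mode. The output modes then contain $\sqrt{\lambda_\omega}\,P_n|\psi\rangle$, and the spare mode factors out. We obtain Eq. (1) with

$$p_n=\sum_\omega\lambda_\omega ,\tag{13}$$

where the sum runs over the retained records that indicate $n$ photons.

The restoration costs only $\nu+1$ auxiliary photons. It remains to absorb the signal in such a way that the record says almost nothing about its polarization.

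## III. Near-deterministic QND

### A. The mask

We spread the signal evenly over $L$ paths, or *slots*, without changing its polarization. The dilution is similar to that of Ref. [6], but here most slots contain no auxiliary photon. Each slot meets an auxiliary path on a 50:50 beam splitter, and both outputs are counted in the $H,V$ basis.

The auxiliary paths hold a *mask* of $J$ photons. In the basis state $|T,j\rangle$, there is one photon in each path of the $J$-element set $T$. Their polarization state is the symmetric one with $j$ horizontal photons, where $0\le j\le J$. The mask is maximally entangled with a register label $(T,j)$.

The total count is $J+n$, so the photon number $n$ is always read correctly. We retain only records with at most one photon per slot. Let $m$ be the number of horizontal photons in the record, and let $|h\rangle$ be the input with $h$ horizontal and $n-h$ vertical photons.

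The record and the label $(T,j)$ together determine the origin of every photon. In particular, $h=m-j$. Different register labels are orthogonal, so $E_\omega$ is diagonal in the basis $|h\rangle$, with entries $\Pr(\omega|h)$.

For the input $|h\rangle$, the signal photons occupy independent, uniformly random slots. The probability that no slot holds two photons is

$$\kappa(J,n)=\prod_{i=0}^{n-1}\Big(1-\frac{J+i}{L}\Big)\ \ge\ 1-\frac{n(J+n)}{L},\tag{14}$$

independently of $h$ and $j$. We always take $L\ge J+\nu$. All retained records with the same $m$ are equally likely, by symmetry under permuting the slots and exchanging beam-splitter outputs. Equation (13) therefore becomes

$$p_n=\kappa(J,n)\sum_m\ \min_{0\le h\le n}\Pr(j=m-h).\tag{15}$$

### B. One pass

The variable $j$ is uniform on $0,\dots,J$. The minimum in Eq. (15) equals $1/(J+1)$ for $n\le m\le J$, and it vanishes otherwise. With $J\ge\nu$, the mask, register and carrier form a counter with

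$$N=J+\nu+1,\qquad p_n=\kappa(J,n)\Big(1-\frac n{J+1}\Big)\quad(n\le\nu).\tag{16}$$

The factor $\kappa$ tends to one as $L$ grows, which costs no photons. Thus $N=\lfloor\nu/\epsilon\rfloor+\nu+1$ suffices for $p_n\ge1-\epsilon$ at every $n\le\nu$. For $\nu=1$, four auxiliary photons give an efficiency approaching $2/3$. The interferometer of Ref. [2] gives $2\%$ with the same number of photons, although its probes are unentangled.

The construction extends to $d$ input modes if each slot has $d$ modes and the carrier has $d+1$. Then $j$ and $m$ become occupation vectors, and the contributing $m$ are those with every entry at least $n$. For $J\ge(d-1)n$, counting them gives

$$p_n=\kappa\,\frac{\binom{J-(d-1)n+d-1}{d-1}}{\binom{J+d-1}{d-1}}=\kappa\prod_{i=1}^{d-1}\Big(1-\frac{(d-1)n}{J+i}\Big)\ \ge\ \kappa\Big(1-\frac{(d-1)^2n}{J+1}\Big).\tag{17}$$

### C. Limit on one-pass devices

We call a device *one-pass* if a fixed interferometer sends all of the signal to a first set of counters. Arbitrary processing of the remaining light may follow. Let $d\ge2$.

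The counted modes are $\hat c_i=u_i(\hat a)+\hat b_i$, where $\hat b_i$ acts on auxiliary modes. Write $\hat u_i=u_i(\hat a)$. Because all of the signal is counted, $\sum_i\hat u_i^\dagger\hat u_i=n\mathbb 1$ on $\mathcal H_n$.

Let $E_\omega$ be the measurement operator on $\mathcal H_n$ for the first-round pattern $\omega$, which has $\omega_i$ photons in counter $i$. The accepted events that follow this pattern are multiples of the identity, with some total weight $q_\omega$. Hence

$$G_\omega\equiv E_\omega-q_\omega\mathbb 1\ge0,\qquad\sum_\omega G_\omega=(1-p_n)\mathbb 1 .\tag{18}$$

The operator $\sum_\omega\omega_iE_\omega$ is $\hat c_i^\dagger\hat c_i$, averaged over the auxiliary state and restricted to $\mathcal H_n$. Its cross terms change the signal photon number and drop out. So for some real number $\beta_i$,

$$\sum_\omega\omega_i\,G_\omega=\hat u_i^\dagger\hat u_i+\beta_i\mathbb 1 .\tag{19}$$

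The left-hand side is positive. The operator $\hat u_i^\dagger\hat u_i$ has a zero eigenvalue, since all $n$ photons can be placed in a mode that does not reach counter $i$. Therefore $\beta_i\ge0$. Summing over $i$ and using $\sum_i\omega_i\le N+n$, we find

$$1-p_n\ \ge\ \frac n{N+n}.\tag{20}$$

A one-pass polarization counter with failure probability $\epsilon$ thus needs $N\ge\nu/\epsilon-\nu$. Together with Eq. (16), this fixes the optimal cost at $\nu/\epsilon$, up to an additive error of at most $\nu+1$.

### D. Two passes

Feed-forward can beat Eq. (20). We first absorb a small sample of the signal and let a register estimate the polarization coherently. The register then shapes a second mask so that it cancels the polarization of the remaining light. Random noise is needed only to hide the error of the estimate.

Fix integers $1\le\Delta\le\nu$ and $B\ge2\Delta$, and set $f=\Delta/\nu$. We use a first mask of $B$ photons, a second mask of $\nu+B$ photons, two registers, and the carrier. This makes

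$$N=2\nu+2B+2 .\tag{21}$$

The first register holds the polarization label $j$ of the first mask. Its label $Q$ is maximally entangled with a target $Y$. This target consists of the polarization of the second mask and a label $(j,y)$ of the second register, with $0\le j,y\le B$. The second register also holds the slot sets of both masks and is entangled with the carrier as before.

The device runs in four steps.

1. A beam splitter taps a fraction $f$ of the signal into the first mask. The counters reveal the number $k$ of tapped photons and the total number $m$ of horizontal counts.

2. Using section II A, the first register applies the isometry
$$F|j\rangle=\frac1{\sqrt{B+1}}\sum_{y=0}^B\big|\,j'=\nu-\ell(m-j)+y\,\big\rangle\otimes|j,y\rangle .\tag{22}$$
Here $j'$ is the number of horizontal photons in the second mask. The function $\ell(x)=\min\{\nu,\lfloor x(1-f)/f\rfloor\}$ estimates how many horizontal signal photons remain when $x$ were tapped. We set $\ell(x)=0$ for $x<0$. Note that $0\le j'\le\nu+B$.

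3. The rest of the signal enters the second mask, giving $m'$ horizontal counts. The total count of the two passes now reveals $n$.

4. If $n\le\nu$ and no slot held two photons, the second register restores the state as in section II B.

The record and the labels of the second register again determine the origin of every photon, with $h=(m-j)+(m'-j')$. So $E_\omega$ is diagonal, and the argument leading to Eq. (15) gives

$$p_n=\sum_{k,m,m'}\kappa(B,k)\,\kappa(\nu+B,n-k)\,\min_h\Pr(k,m,m'|h).\tag{23}$$

The probabilities in Eq. (23) come from a simple classical process. The number $k$ is binomial with parameters $n$ and $f$, whatever the value of $h$. Given $k$, the number $x$ of tapped horizontal photons is hypergeometric, with mean $kh/n$ and variance at most $k/4$. (For $n=0$, simply $x=0$.) The variables $j$ and $y$ are uniform and independent of each other and of $(k,x)$. The counts are

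$$m=x+j,\qquad m'=\nu+y+s,\qquad s\equiv h-x-\ell(x).\tag{24}$$

We claim that $|h-x/f|\le\Delta$ implies $|s|\le\Delta$. If $\ell(x)=\lfloor x(1-f)/f\rfloor$, then $h-x/f\le s<h-x/f+1$, and both $s$ and $\Delta$ are integers. Otherwise $\ell(x)=\nu$, and $h-x/f\le s\le0$. The claim holds in both cases.

Markov's inequality applied to $(h-x/f)^2$ now gives, for every $h$,

$$\Pr\big(|s|>\Delta\,\big|\,k,h\big)\ \le\ \gamma_k\equiv\frac{(n-k/f)^2+k/(4f^2)}{\Delta^2}.\tag{25}$$

The average of $\gamma_k$ over $k$ is at most $5n/(4f\Delta^2)$.

Consider counts in the window $k\le m\le B$ and $\nu+\Delta\le m'\le\nu+B-\Delta$. For every $x$ with $|s|\le\Delta$, exactly one pair $(j,y)$ produces these counts. Hence, throughout the window,

$$\min_h\Pr(k,m,m'|h)\ \ge\ \Pr(k)\,\frac{\max\{0,1-\gamma_k\}}{(B+1)^2}.\tag{26}$$

The window contains $\max\{0,B+1-k\}\,(B+1-2\Delta)$ points. We insert this in Eq. (23) and use $\prod_i(1-t_i)\ge1-\sum_it_i$ for $t_i\in[0,1]$. Averaging over $k$, whose mean is $fn\le\Delta$, yields for all $n\le\nu$

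$$1-p_n\ \le\ \frac{3\Delta}{B+1}+\frac{5\nu^2}{4\Delta^3}+\frac{\nu(2\nu+B)}{L}.\tag{27}$$

For $0<\epsilon<1$, choose $\Delta=\lceil(4\nu^2/\epsilon)^{1/3}\rceil$, $B=\lceil6\Delta/\epsilon\rceil$, and $L\ge16\nu(2\nu+B)/\epsilon$. The three terms are then at most $\epsilon/2$, $5\epsilon/16$ and $\epsilon/16$, with sum $7\epsilon/8$. If this choice gives $\Delta>\nu$, the one-pass counter with $J=B$ meets the same bound with fewer photons. In either case Eq. (21) leads to our main result:

$$p_n\ge1-\epsilon\quad\text{for all }n\le\nu,\qquad N\le2\nu+36\,\nu^{2/3}\epsilon^{-4/3}.\tag{28}$$

Taking $\epsilon=\nu^{-1/8}$, for example, the efficiency tends to one with $N=2\nu+o(\nu)$. By Eq. (4), no counter with cutoff $\nu$ can work with fewer than $\nu+1$ auxiliary photons. The gain over one pass is asymptotic, and for small $\nu$ the counter of Eq. (16) is cheaper.

### E. Number of modes

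As described, the register needs a mode for every slot set $T$ (or pair of sets), and there are exponentially many. This can be avoided. If $T$ takes $t$ values, replace the maximally entangled state of the slot sets by

$$\frac1{\sqrt{Rt}}\sum_{r=1}^R\sum_Te^{i\theta_{rT}}\,|r\rangle_{\rm register}|T\rangle_{\rm mask}.\tag{29}$$

The reading of $n$ is unaffected. The restoration of section II B remains exact, because it applies to any known $A_\omega$. Only the efficiency changes.

Write the original operator as $A_\omega=\sum_T|T\rangle\otimes A_{\omega T}$, so that $E_\omega=\sum_TA_{\omega T}^\dagger A_{\omega T}$. With Eq. (29), $E_\omega$ is replaced by

$$E_\omega'=E_\omega+\frac1R\sum_r\sum_{T\ne T'}e^{i(\theta_{rT'}-\theta_{rT})}A_{\omega T}^\dagger A_{\omega T'} .\tag{30}$$

Choose the phases independently and uniformly at random. The terms in this sum are then uncorrelated, and in the Frobenius norm

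$$\big\langle\|E_\omega'-E_\omega\|_F^2\big\rangle=\frac1R\sum_{T\ne T'}\|A_{\omega T}^\dagger A_{\omega T'}\|_F^2\ \le\ \frac{(\mathrm{Tr}\,E_\omega)^2}{R}.\tag{31}$$

The smallest eigenvalue moves by at most $\|E'_\omega-E_\omega\|_F$. Moreover, summing over the records for all $n\le\nu$ gives $\sum_\omega\mathrm{Tr}\,E_\omega\le\sum_{n\le\nu}(n+1)=D$. The total change in the efficiencies is therefore at most $D/\sqrt R$ on average, and some fixed choice of phases does at least this well.

With $R=\lceil(8D/\epsilon)^2\rceil$ the loss is at most $\epsilon/8$, which fits in the margin left after Eq. (27). Every other label and interferometer already has polynomial size. Equation (28) thus holds with a number of modes polynomial in $\nu$ and $1/\epsilon$.

### F. Realistic detectors

Suppose that each photon is registered with probability $\eta>0$ and that there are no dark counts. A missed photon can only lower the reading, and we require a click from every register. If the input contains at most $n$ photons, the reading $n$ therefore certifies that nothing was missed, and the output fidelity is one for every $\eta$. For comparison, Ref. [2] finds $98.5\%$ for $n=1$ and $\eta=0.88$ when there is no two-photon component.

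The efficiency of either counter is multiplied by $\eta^{N-\nu+n}$, since $N-\nu+n$ photons are counted. A component with $n'>n$ photons can be misread as $n$, with probability at most $(N-\nu+n')(1-\eta)$. Large photon numbers thus call for very good detectors.

## IV. Conclusions

We have described three QND devices that preserve an unknown multiphoton state exactly, which answers the question posed in Ref. [2]. The first identifies $n$ photons in $d$ modes with $n+d-1$ auxiliary photons, the smallest number possible. The second counts up to $\nu$ polarized photons in one pass, at the optimal cost $\nu/\epsilon+O(\nu)$. The third uses two passes and approaches unit efficiency with $2\nu+o(\nu)$ photons. In both counters any unitary on $\mathcal H_n$ can be included in the final map $F$, so arbitrary $n$-photon polarization gates are available at the same cost.

Three questions remain. The best constant multiplying $\nu$ lies between one and two, and we have not determined it. We do not claim that the dependence on $\epsilon$ in Eq. (28) is optimal. Finally, our auxiliary states are highly entangled, and we have not bounded the cost of preparing them from single photons.
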